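\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OO}{\mathscr O}
\newcommand{\EE}{\mathscr E}
\newcommand{\FF}{\mathscr F}
\newcommand{\LL}{\mathscr L}
\newcommand{\Pol}{\mathscr P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\rk}{rk}
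\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2em}
\title[Abelian $p$-groups of maximal complexity]{Abelian $p$-groups of maximal complexity acting on rationally connected varieties: Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The complexity of a finite abelian group $G$ with invariant factors $d_1,\ldots,d_s$ is $c(G)=\sum_i(1-1/d_i)$. Loginov proved that $c(G)\le3$ whenever $G$ acts faithfully on a rationally connected threefold, and that the action is birationally unique if $c(G)=3$ and $s=4$. We classify the extremal actions of abelian $p$-groups in every dimension, with no restriction on the rank or on the invariant factors. The rationally connected $n$-folds with a faithful action of an abelian $p$-group of complexity at least $n$ are exactly the towers of weighted Fermat complete intersections of index one. Every $G\QQ$-Fano variety among them is such a complete intersection and is $G$-birationally superrigid. The action is birationally unique if and only if $s=n+1$.
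\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The ground field is $\CC$ unless another one is named. We describe, in all dimensions, the rationally connected varieties that carry the largest abelian $p$-groups. The size of a group is measured by the following invariant.

\begin{definition}[{\cite[Definition~1.1]{Lo}}]
Let $G\simeq\ZZ/d_1\ZZ\times\cdots\times\ZZ/d_s\ZZ$ with $1<d_1\mid\cdots\mid d_s$. The \emph{complexity} of $G$ is $c(G)=\sum_{i=1}^s(1-1/d_i)$.
\end{definition}

We write $\rk G=s$ and $d=d_0=d_s$ throughout. Our starting point is Loginov's theorem.

\begin{theorem}[{\cite[Theorems~1.2 and~1.5]{Lo}}]\label{thm:loginov}
Let $1\le n\le3$. A finite abelian group $G$ acts faithfully on some rationally connected $n$-fold exactly when $c(G)\le n$. If $n=c(G)=3$ and $\rk G=4$, then every such threefold is equivariantly birational to a weighted Fermat hypersurface.
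\end{theorem}

Groups of higher rank require complete intersections and fibrations built from them.

\begin{definition}\label{def:fermat}
Let $F\supseteq\CC$ be a field and suppose that $c(G)=n$ is a positive integer. Take distinct hyperplanes $H_i=(\ell_i=0)\subset\PP^n_F$, $0\le i\le s$, such that the pair
\[
 \Bigl(\PP^n_F,\ \sum_{i=0}^s(1-1/d_i)H_i\Bigr)
\]
is klt. The normalization of $\PP^n_F$ in the extension
\begin{equation}\label{eq:kummer}
 F(\PP^n)(t_1,\ldots,t_s),\qquad t_i^{d_i}=\ell_i/\ell_0,
\end{equation}
with $G$ acting through any isomorphism onto the Galois group, is a \emph{Fermat $G$-variety over $F$}.

\emph{Fermat towers} are defined inductively. A point is a Fermat tower for the trivial group. Let $Z$ be a Fermat tower for $Q$, and let $X'$ be a Fermat $N$-variety over $F=\CC(Z)^Q$. An $(N\times Q)$-variety whose function field is equivariantly isomorphic to that of $X'\times_F\CC(Z)$ is a Fermat tower for $N\times Q$.
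\end{definition}

For hyperplanes in general position, the cover \eqref{eq:kummer} is the one constructed in \cite[\S3.2]{Lo}. The main theorem says that for $p$-groups there are no other extremal actions.

\begin{theorem}\label{thm:main}
Let a finite abelian $p$-group $G$ act faithfully on a variety $X$ of dimension $n$. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is rationally connected and $c(G)\ge n$;
\item $X$ is a Fermat tower for $G$.
\end{enumerate}
When they hold, $c(G)=n$ and $X/G$ is rational.
\end{theorem}

Since $c(G)\le n$ is sufficient for the existence of an action \cite[Proposition~1.7]{Lo}, the criterion in Theorem~\ref{thm:loginov} holds for $p$-groups in every dimension. The inequality is a short first step, see Corollary~\ref{cor:inequality}. The bulk of the paper concerns the case of equality, where we have a biregular statement.

\begin{theorem}\label{thm:fano}
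Let $G$ be a finite abelian $p$-group, and let $X$ be a $G\QQ$-Fano variety of dimension $n=c(G)\ge1$ over a field $F\supseteq\CC$.
\begin{enumerate}
\item $X$ is a Fermat $G$-variety. Its anticanonical ring is the quotient of $F[x_0,\ldots,x_s]$, where $\deg x_i=d/d_i$, by $s-n$ linear forms in $x_0^{d_0},\ldots,x_s^{d_s}$.
\item If $F=\CC$, then $X$ is $G$-birationally superrigid: every equivariant birational map from $X$ to a $G\QQ$-Mori fiber space is an isomorphism.
\end{enumerate}
\end{theorem}

These theorems show exactly how far the uniqueness in Theorem~\ref{thm:loginov} extends. Call two actions \emph{conjugate} if they are equivariantly birational up to an automorphism of $G$.

\begin{corollary}\label{cor:unique}
Let $G$ be a finite abelian $p$-group such that $c(G)=n$ is a positive integer. If $\rk G=n+1$, then every faithful action of $G$ on a rationally connected $n$-fold is conjugate to the diagonal action on
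\begin{equation}\label{eq:hypersurface}
 \{x_0^{d_0}+\cdots+x_{n+1}^{d_{n+1}}=0\}\subset\PP(d/d_0,\ldots,d/d_{n+1}).
\end{equation}
If $\rk G>n+1$, then there are uncountably many conjugacy classes of such actions.
\end{corollary}

For example, in dimension four the action is unique for the invariant factors
\[
 (2,4,8,16,16),\quad(2,8,8,8,8),\quad(4,4,4,8,8),\quad(3,3,9,9,9),\quad(5,5,5,5,5).
\]
Whenever \eqref{eq:hypersurface} is known to be nonrational, we obtain a group that acts on a rationally connected $n$-fold but is not contained in the Cremona group $\Cr_n(\CC)$.

\begin{corollary}\label{cor:cremona}
Let $q$ be a prime power. The following groups of complexity $n$ do not embed into $\Cr_n(\CC)$:
\begin{enumerate}
\item $\ZZ/2\ZZ\times(\ZZ/q\ZZ)^n$, where $8\mid q$ and $n=q/2$;
\item $\ZZ/3\ZZ\times(\ZZ/q\ZZ)^n$, where $9\mid q$ and $n=2q/3$;
\item $(\ZZ/q\ZZ)^{n+1}$, where $q\ge4$ and $n=q-1$.
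\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:loginov} relies on the classifications of terminal threefold singularities and of groups acting on K3 surfaces. Neither is available in higher dimension. The only information about terminal singularities that we need is the following bound; for threefolds, compare \cite[Theorem~7.3]{Log}.

\begin{proposition}\label{prop:terminal}
Let a finite abelian $p$-group $I$ of exponent $q$ act faithfully on a terminal variety over a field $F\supseteq\CC$. If $I$ fixes pointwise an irreducible closed subset of codimension $m\ge2$, then $c(I)\le m-2/q$.
\end{proposition}

For $p$-elementary groups, the inequality $c(G)\le n$ is due to Koll\'ar and Zhuang \cite[Corollary~11]{KZ}, who build on the fixed point theorems of Haution \cite{Hau}. In dimension two, the conjugacy classes of finite abelian groups were studied by Blanc \cite{Blanc}. In dimension three, the uniqueness in Corollary~\ref{cor:unique} is contained in \cite{Lo26} and \cite{Lo}.

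Our arguments are congruences modulo one prime. They do not apply to groups whose order has two prime divisors, and in particular do not recover Theorem~\ref{thm:loginov} for such groups. We have not been able to answer the following question, which contains \cite[Question~1.8]{Lo}.

\begin{question}
Let a finite abelian group $G$ act faithfully on a rationally connected variety $X$, with $c(G)\ge\dim X$. Must $c(G)=\dim X$, and must $X$ be a Fermat tower?
\end{question}

\subsection*{Idea of the proof}
\emph{Congruences.} We filter the character ring of $G$ modulo $p$ so that $\chi-1$ has weight $1/\ord\chi$. Each invariant subvariety contributes to an equivariant Euler characteristic with a weight bounded below in terms of its dimension and inertia group, see Proposition~\ref{prop:estimate}. On a $G\QQ$-Fano variety of dimension $c(G)$, all proper subvarieties have positive weight. It follows that $h^0(X,-jK_X)\equiv1\pmod p$ for $j\ge0$, and that eigenvectors in the anticanonical ring factor uniquely.

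\emph{The coordinates.} We find the coordinates $x_i$ in decreasing order of $d_i$. By Proposition~\ref{prop:terminal}, only divisors with inertia of order $d$ contribute in weight $1/d$. This gives the coordinates of degree one. For an invariant factor $q<d$, the terms of weight $1/q$ are obscured by the divisors already found and by their intersections. We remove these contributions by passing to the subring fixed by the corresponding inertia groups, see Lemma~\ref{lem:relative}. Once all coordinates are found, a Hilbert polynomial computation gives $X/G\simeq\PP^n$.

\section{Preliminaries}
In this section, we fix conventions and record two facts about abelian $p$-groups. From now on, $G$ is a finite abelian $p$-group and $F\supseteq\CC$ is a field. Varieties are geometrically integral and quasi-projective. For singularities of pairs and Kawamata--Viehweg vanishing, see \cite{KM}.

\subsection{Invariant subschemes}\label{subsec:prime}
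Let $G$ act on a quasi-projective $F$-scheme $X$. A nonempty reduced closed invariant subscheme $W$ is \emph{$G$-prime} if $G$ permutes its irreducible components transitively. Its \emph{inertia group} $I_W$ is the kernel of the action on $W$. As $G$ is abelian, this is also the pointwise stabilizer of each component.

The ring $F(W)$ of rational functions is graded by the characters of $G/I_W$. Each of them occurs, every nonzero eigenfunction is invertible, and $F(W)^G$ is a field. Hence a coherent $G$-sheaf on $W$ is generically a direct sum of twists of $\OO_W$ by characters. If $X$ is a variety that is regular at the generic points of $W$, and the action is faithful, then $I_W$ acts faithfully on the normal space, so
\begin{equation}\label{eq:rank}
 \rk I_W\le\codim W.
\end{equation}

\subsection{$G$-Mori fiber spaces}
A \emph{$G\QQ$-Fano variety} over $F$ is a terminal Fano variety with a faithful $G$-action on which every invariant Weil divisor is $\QQ$-Cartier and numerically proportional to $K_X$. We use $G\QQ$-Mori fiber spaces in the sense of \cite[Definition~2.1]{Lo}. By the equivariant minimal model program \cite{BCHM,Pr}, a rationally connected variety of positive dimension with a faithful $G$-action is $G$-birational to one.

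\subsection{Finite abelian $p$-groups}
\begin{lemma}\label{lem:split}
For a subgroup $N\subseteq G$, we have $c(N)\le c(G)\le c(N)+c(G/N)$. The second inequality is an equality if and only if $N$ is a direct factor of $G$.
\end{lemma}
\begin{proof}
The inequalities are \cite[Lemma~3.1]{Lo}. Checking on cyclic groups gives
\[
 c(G)=(1-1/p)^2\sum_{j\ge1}p^{1-j}\log_p|G[p^j]|,
\]
where $G[p^j]$ is the $p^j$-torsion subgroup. Thus equality holds exactly when $G[p^j]\to(G/N)[p^j]$ is onto for all $j$. This means that a basis of $G/N$ lifts to elements of the same orders.
\end{proof}

Let $A$ be the character group of $G$, written additively, with a basis $a_1,\ldots,a_s$ of orders $d_1,\ldots,d_s$. Denote the standard basis of $\Fp[A]$ by $T^a$, $a\in A$. With $\eta_i=T^{a_i}-1$, we have
\[
 \Fp[A]=\Fp[\eta_1,\ldots,\eta_s]/(\eta_1^{d_1},\ldots,\eta_s^{d_s}).
\]
Give $\eta_i$ the weight $1/d_i$. Let $\FF^t$ and $\FF^{>t}$ be the ideals spanned by the monomials of weight at least $t$ and greater than $t$, respectively. Thus $\FF^{>0}$ is the augmentation ideal.

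\begin{lemma}\label{lem:weight}
If $a\in A$ has order $q>1$, then $T^a-1\in\FF^{1/q}\setminus\FF^{>1/q}$. Consequently, homomorphisms of finite abelian $p$-groups preserve the filtrations.
\end{lemma}
\begin{proof}
If $ma_i$ has order $q'>1$, then $T^{ma_i}-1$ is a unit times $\eta_i^{d_i/q'}$. So modulo $\FF^{>1/q}$, the element $T^a-1$ is a nonzero linear combination of the monomials $\eta_i^{d_i/q}$ with $d_i\ge q$.
\end{proof}

\section{Euler characteristics modulo \texorpdfstring{$p$}{p}}
In this section, we estimate equivariant Euler characteristics and prove Proposition~\ref{prop:terminal}. For a coherent $G$-sheaf $\EE$ on a projective $F$-scheme, let $\chi_G(\EE)\in\Fp[A]$ be the class of $\sum(-1)^iH^i(\EE)$ modulo $p$. Its augmentation is $\chi(\EE)\bmod p$.

The calculations with $\Fp[A]$ and binomial coefficients are of the kind used by Olson \cite{Ols} and Wilson \cite{Wil}. The use of d\'evissage to obtain congruences for Euler characteristics follows \cite{ELW,Hau}.

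\subsection{Weighted degree}
Fix powers $q_1,\ldots,q_r$ of $p$ and put $\Lambda_0=\bigoplus q_i\ZZ\subseteq\ZZ^r$. Let $\Pol_t$ be the space of functions $\ZZ^r\to\Fp$ spanned by
\[
 m\longmapsto\prod_i\binom{m_i}{b_i},\qquad\sum_i b_i/q_i\le t.
\]
An integer-valued polynomial in one variable is an integral combination of binomial coefficients. Hence $\Pol_t$ is translation invariant and $\Pol_t\Pol_{t'}\subseteq\Pol_{t+t'}$.

\begin{lemma}\label{lem:degree}
Let $B_1,\ldots,B_N$ be divisors on an integral smooth projective $F$-scheme $Z$. Let $\Lambda_0\subseteq\Lambda\subseteq\ZZ^r$ be a subgroup, and let $l_1,\ldots,l_N\colon\Lambda\to\QQ$ be linear forms that are integral on $\Lambda_0$. Put
\[
 \phi(m)=\chi\Bigl(Z,\sum_k\lfloor l_k(m)\rfloor B_k\Bigr)\bmod p\quad\text{for }m\in\Lambda,
\]
and $\phi(m)=0$ otherwise. Then $\phi\in\Pol_t$ for $t=\dim Z+c(\ZZ^r/\Lambda)$.
\end{lemma}
\begin{proof}
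Let $l$ be a rational linear form that is integral on $\Lambda_0$, and let $q$ be a power of $p$ such that $ql=\sum c_im_i$ has integer coefficients. Then $\rho_i=\max\{1,q/q_i\}$ divides $c_i$, and
\[
 (1+z)^{ql}=\prod_i(1+z^{\rho_i})^{c_im_i/\rho_i}\quad\text{in }\Fp[[z]].
\]
Comparing the coefficients of $z^j$ and using $1/q_i\le\rho_i/q$, we get $\binom{ql}{j}\in\Pol_{j/q}$. Lucas' congruence now has two consequences. First,
\[
 \binom{\lfloor l\rfloor}{j}\equiv\binom{ql}{qj}\in\Pol_j.
\]
Second, the indicator function of the condition $l\in\ZZ$ equals $\binom{ql-1}{q-1}=\pm\sum_{j<q}(-1)^j\binom{ql}{j}$ modulo $p$, so it lies in $\Pol_{1-1/q}$.

The subgroup $\Lambda$ is defined by one such condition for each invariant factor $q$ of $\ZZ^r/\Lambda$. The function $\chi(Z,\sum n_kB_k)$ is an integral combination of products $\prod\binom{n_k}{j_k}$ with $\sum j_k\le\dim Z$. Multiplying these functions proves the lemma.
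\end{proof}

\begin{lemma}\label{lem:sum}
Take $(q_1,\ldots,q_r)=(d_1,\ldots,d_s)$. For $\phi\in\Pol_t$, we have
\[
 \sum_{0\le m_i<d_i}\phi(m)\,T^{\sum m_ia_i}\in\FF^{c(G)-t}.
\]
\end{lemma}
\begin{proof}
For a power $q$ of $p$, we have $\sum_{m<q}T^m=(T-1)^{q-1}$ in $\Fp[T]$. Taking the $b$th Hasse derivative shows that $\sum_{m<q}\binom mbT^m$ is divisible by $(T-1)^{q-1-b}$ for $b<q$. It vanishes for $b\ge q$. Apply this in each variable.
\end{proof}

\subsection{The basic estimate}
\begin{proposition}\label{prop:estimate}
Let $\EE$ be a coherent $G$-sheaf on a projective $F$-scheme. Suppose that $\dim W+c(I_W)\le t$ for every $G$-prime $W\subseteq\Supp\EE$. Then $\chi_G(\EE)\in\FF^{c(G)-t}$.
\end{proposition}
\begin{proof}
For each such $W$, choose a resolution $Z\to W/G$. Let $\widetilde W$ be the normalization of $Z$ in $F(W)$, and let $f\colon\widetilde W\to W$ be the induced birational morphism. In the Grothendieck group, two $G$-sheaves that agree on an invariant open subset differ by classes supported on its complement. By Subsection~\ref{subsec:prime} and Noetherian induction, the class of $\EE$ is therefore an integral combination of character twists of the classes $Rf_*\OO_{\widetilde W}$. It suffices to treat $\chi_G(\OO_{\widetilde W})$.

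Let $\Lambda\subseteq\ZZ^s$ consist of all $m$ such that $\sum m_ia_i$ is trivial on $I_W$. Then $\ZZ^s/\Lambda\simeq I_W$. As $\Lambda$ is free, there is a homomorphism $m\mapsto u_m\in F(W)^\times$ such that $u_m$ has character $\sum m_ia_i$. The corresponding eigensheaf of the cover $\widetilde W\to Z$ is $\OO_Z(\lfloor\frac1d\dv(u_m^d)\rfloor)$, since $gu_m$ with $g\in F(Z)$ is integral exactly when its $d$th power is regular; compare \cite{Par}. The coefficients of $\frac1d\dv(u_m^d)$ are linear in $m$. They are integers for $m\in\Lambda_0$, because then $u_m\in F(Z)$. Lemmas~\ref{lem:degree} and~\ref{lem:sum} finish the proof.
\end{proof}

\begin{corollary}\label{cor:inequality}
If $G$ acts faithfully on a rationally connected variety $X$ of dimension $n$, then $c(G)\le n$.
\end{corollary}
\begin{proof}
We may take $X$ smooth and projective. By \eqref{eq:rank}, Proposition~\ref{prop:estimate} applies with $t=n$ and gives $1=\chi_G(\OO_X)\in\FF^{c(G)-n}$.
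\end{proof}

\subsection{Terminal singularities}
\begin{proof}[Proof of Proposition~\ref{prop:terminal}]
We use the tie-breaking method of Kawamata and Shokurov. Let $V$ be the localization at the generic point $\xi$ of the fixed subset. Take an equivariant log resolution $\mu\colon\widetilde V\to V$ of the maximal ideal $\mathfrak m$ that carries an invariant exceptional $\mu$-ample divisor. Let $E_i$ be the $I$-prime exceptional divisors, and write $K_{\widetilde V/V}=\sum\alpha_iE_i$. All $\alpha_i$ are positive.

Perturb the divisor defined by $\mathfrak m\OO_{\widetilde V}$ to a $\QQ$-divisor $D=\sum\beta_iE_i$ with $-D$ relatively ample and with general coefficients $\beta_i>0$. If the perturbation is small, then $\min_i(\alpha_i+1)/\beta_i$ is attained at a unique index, say $i=1$, and $E=E_1$ lies over $\xi$. Put
\[
 N_t=\lceil K_{\widetilde V/V}-tD\rceil,\qquad t_0=(\alpha_1+1)/\beta_1,\qquad t_1=\alpha_1/\beta_1>0.
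\]
For $t>0$, Kawamata--Viehweg vanishing gives $R^j\mu_*\OO(N_t)=0$ for all $j>0$. Moreover, $\mu_*\OO(N_t)$ equals $\OO_V$ for $t<t_0$ and $\mathfrak m$ for $t=t_0$. For $t\in\{t_0,t_1\}$ and small $\varepsilon>0$, generality gives $N_{t-\varepsilon}=N_t+E$. Computing over the residue field of $\xi$, on which $I$ acts trivially, we obtain
\begin{equation}\label{eq:jumps}
 \chi(\OO_E(N_{t_0}+E))=1,\qquad\chi(\OO_E(N_{t_1}+E))=0.
\end{equation}

An $I$-prime $W\subsetneq E$ has codimension $j\ge2$ in $\widetilde V$. By \eqref{eq:rank}, it satisfies $\dim W+c(I_W)\le m-j/q\le m-2/q$. Suppose that $c(I)>m-2/q$. By Proposition~\ref{prop:estimate}, every $I$-sheaf supported on a proper closed subset of $E$ then has Euler characteristic divisible by $p$. The two line bundles in \eqref{eq:jumps} are generically isomorphic up to a character twist, so $1\equiv0\pmod p$, a contradiction.
\end{proof}

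\section{The anticanonical ring}\label{sec:ring}
In this section, we study factorization in the anticanonical ring. Until the end of Subsection~\ref{subsec:superrigid}, we let $X$ be a $G\QQ$-Fano variety over $F$ of dimension $n=c(G)\ge1$, with quotient $\pi\colon X\to Y=X/G$. We take $K_X$ to be the divisor of an invariant rational form.

\subsection{Invariant divisor classes}
\begin{lemma}\label{lem:classes}
Every invariant Weil divisor on $X$ is linearly equivalent to an integral multiple of $K_X$. Moreover, $h^0(X,-jK_X)\equiv1\pmod p$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Every $G$-prime $W\subsetneq X$ satisfies $\dim W+c(I_W)<n$, by \eqref{eq:rank} for divisors and by Proposition~\ref{prop:terminal} otherwise. Thus Proposition~\ref{prop:estimate} gives $\chi(X,D)\equiv\chi(\OO_X)=1\pmod p$ for every invariant Weil divisor $D$. If $D\equiv\alpha K_X$ with $\alpha<1$, then $\chi(X,D)=h^0(X,D)$ by vanishing. This proves the second assertion. For the first, subtract a multiple of $K_X$ so that $0\le\alpha<1$. Then $h^0(X,D)\ne0$ forces $D\sim0$.
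\end{proof}

The ring $R=\bigoplus_{j\ge0}H^0(X,-jK_X)$ is graded by $\Gamma=\ZZ\oplus A$. The word \emph{homogeneous} refers to this grading. We write $[u]\in\Gamma$ for the multidegree of a nonzero homogeneous element $u$, and $\deg$ for the first coordinate on $\Gamma$.

By Lemma~\ref{lem:classes}, nonzero homogeneous elements up to scalars correspond bijectively to invariant effective divisors. Call such an element a \emph{prime} if its divisor is $G$-prime. We identify proportional primes. Every nonzero homogeneous element is then a product of primes in a unique way, up to a scalar.

\subsection{Stabilizers on the cone}
For a $G$-prime $W\subseteq X=\Proj R$, let $\mathfrak P_W\subset R$ be its ideal. Let $\Gamma_W\subseteq\Gamma$ be the finite index subgroup generated by the multidegrees of the homogeneous elements outside $\mathfrak P_W$. Ratios of such elements of equal degree generate $F(W)$. Hence $\Gamma_W\cap A$ is the annihilator of $I_W$, and the image of $A$ in $\Gamma/\Gamma_W$ is isomorphic to $I_W$.

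If $\codim W\le1$, then $\mathfrak P_W$ omits an element of every large degree, so $\Gamma/\Gamma_W\simeq I_W$. In particular, $\Gamma_X=\Gamma$, so the multidegrees of the primes generate $\Gamma$. For a prime $x$ with divisor $W$, put $e(x)=|I_W|$. Here $\mathfrak P_W=xR$, and we obtain a homomorphism
\[
 \nu_x\colon\Gamma\longrightarrow\Gamma/\Gamma_W=\ZZ/e(x)\ZZ
\]
with $\nu_x([x])=1$ and $\nu_x([x'])=0$ for every prime $x'\ne x$.

\begin{lemma}\label{lem:cone}
Let $\codim W\ge2$, and let $J$ be a subgroup or a quotient of $\Gamma/\Gamma_W$ that is killed by a power $q$ of $p$. Then $\dim W+c(J)\le n-2/q$.
\end{lemma}
\begin{proof}
The complement of the vertex in $\Spec R$ is \'etale locally the product of $\mathbb G_m$ and an index-one cover of $X$. So it is terminal by \cite[Proposition~5.20]{KM}. The group $\Hom(\Gamma/\Gamma_W,\CC^\times)$ acts faithfully on it, fixes the cone over $W$ pointwise, and contains a copy of $J$. Apply Proposition~\ref{prop:terminal}.
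\end{proof}

For $\gamma=(j,a)\in\Gamma$, put
\[
 U(\gamma)=T^{-a}\chi_G(\OO_X(-jK_X))\in\Fp[A].
\]
Thus $U(0)=1$. We also write $\nu_x$ for the induced map $\Fp[A]\to\Fp[T]/(T^{e(x)}-1)$.

\begin{lemma}\label{lem:reflection}
For a prime $x$ and $\gamma\in\Gamma$ with $\deg\gamma\ge0$, we have
\[
 \nu_x(U(\gamma))=T^{\lfloor\deg\gamma/\deg x\rfloor-\nu_x(\gamma)}.
\]
\end{lemma}
\begin{proof}
As a graded vector space, $R\simeq\bigoplus_{b\ge0}x^b(R/xR)$, and $\nu_x$ takes the value $b$ on the multidegrees of the $b$th summand. By Lemma~\ref{lem:classes}, the dimension of $R/xR$ in degree $j$ is $1$ modulo $p$ for $0\le j<\deg x$ and $0$ modulo $p$ otherwise. So only $b=\lfloor\deg\gamma/\deg x\rfloor$ contributes. The higher cohomology of $-jK_X$ vanishes for $j\ge0$.
\end{proof}

\section{The Fermat coordinates}
In this section, we prove the following statement. Put $\lambda=(d,0)\in\Gamma$.

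\begin{proposition}\label{prop:coordinates}
There are distinct primes $x_0,\ldots,x_s$ with $e(x_i)=d_i$ and $d_i[x_i]=\lambda$.
\end{proposition}

We construct them by descending induction on $d_i$. Fix an invariant factor $q$ of $G$, and let $\Omega$ be the set of $i\in\{0,\ldots,s\}$ with $d_i>q$. It is empty if $q=d$ and contains $0$ otherwise.

\begin{assumption}
Distinct primes $x_i$ with $e(x_i)=d_i$ and $d_i[x_i]=\lambda$ are given for all $i\in\Omega$.
\end{assumption}

Put $\nu_i=\nu_{x_i}$ and
\[
 \Sigma=\bigcap_{i\in\Omega}\ker\nu_i\subseteq\Gamma,\qquad S=\bigoplus_{\sigma\in\Sigma}R_\sigma.
\]
The ring $S$ contains the elements $y_i=x_i^{d_i}$ and all primes other than the $x_i$. We call these other primes \emph{new}. By unique factorization, $R$ is a free $S$-module on the monomials $x^b=\prod_{i\in\Omega}x_i^{b_i}$ with $0\le b_i<d_i$. We have
\begin{equation}\label{eq:decomposition}
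 \ZZ/d\ZZ\oplus A\simeq\Gamma/\ZZ\lambda\simeq\Sigma/\ZZ\lambda\oplus\bigoplus_{i\in\Omega}\ZZ/d_i\ZZ.
\end{equation}
Thus the invariant factors of $\Sigma/\ZZ\lambda$ are the $d_i$ with $i\notin\Omega$, and its exponent is $q$. Since $\lambda\in d\Gamma$, every $\nu_x$ kills $\lambda$. Hence $e(x)\mid q$ for every new prime $x$.

\subsection{The bad locus}
Call a $G$-prime $W\subseteq X$ \emph{good} if $\lambda\in\Gamma_W$, and \emph{bad} otherwise. The bad ones are those contained in the common zero set $B$ of the products $uu'$ with $[u]-[u']=\lambda$. Note that $X$ and all $G$-prime divisors are good.

\begin{lemma}\label{lem:bad}
A coherent $G$-sheaf $\EE$ supported on $B$ satisfies $\chi_G(\EE)\in\FF^{>1/q}$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:estimate}, it suffices to show that $\dim W+c(I_W)\le n-1/q-1/d$ for bad $W$. For $q=d$, this is Lemma~\ref{lem:cone}.

Let $q<d$ and $C=\Gamma/\Gamma_W$. Since $d_i[x_i]\notin\Gamma_W$, each $x_i$ lies in $\mathfrak P_W$, so each $\nu_i$ factors through $C$. The elements $[x_i]-(d/d_i)[x_0]$, $i\in\Omega\setminus\{0\}$, lie in $A$ and are killed by $d_i$. The subgroup $A_1$ that they generate is mapped isomorphically onto $\prod_{i\in\Omega\setminus\{0\}}\ZZ/d_i\ZZ$ by $(\nu_i)_{i\ne0}$. Taking the kernels of this map gives $A=A_1\oplus A_2$ and $C=A_1\oplus C_2$, where $qA_2=0$. Thus $I_W$ embeds into $A_1\oplus C_2[q]$.

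The class of $[x_0]$ lies in $C_2$, and its order is divisible by $d$ because $\nu_0([x_0])=1$. Therefore
\[
 c(C[d])=c(A_1)+c(C_2[d])\ge c(A_1)+c(C_2[q])+\frac1q-\frac1d\ge c(I_W)+\frac1q-\frac1d.
\]
Now apply Lemma~\ref{lem:cone} to $C[d]$.
\end{proof}

\subsection{Modules over \texorpdfstring{$S$}{S}}
Call a function $\phi\colon\Gamma\to\Fp$ \emph{negligible} if $\sum_a\phi(j,a)T^a\in\FF^{>1/q}$ for every $j\in\ZZ$. We regard functions on $\Gamma$ as functions on $\ZZ^{s+1}$ through $m\mapsto(m_0,\sum_{i\ge1}m_ia_i)$, and define $\Pol_t$ using $d_0,\ldots,d_s$. Then $\Lambda_0$ is the preimage of $\ZZ\lambda$. By Lemma~\ref{lem:sum}, a function on $\Gamma$ that lies in $\Pol_t$ with $t<n-1/q$ is negligible.

Let $M$ be a finitely generated $\Sigma$-graded $S$-module. By its \emph{support} we mean the closed subset of $X$ defined by the annihilator of $M\otimes_SR$. Let $h_M(j,a)$ be the coefficient of $T^a$ in $\chi_G$ of the sheaf associated with the shifted module $(M\otimes_SR)(j)$. Since $R$ is free over $S$, the function $h_M$ is additive in exact sequences.

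Put $\Sigma_W=\Sigma\cap\Gamma_W$. The next lemma refines Proposition~\ref{prop:estimate} by discarding the inertia that comes from the $x_i$.

\begin{lemma}\label{lem:relative}
Suppose that $\dim W+c(\Sigma/\Sigma_W)\le t$ for every good $W$ in the support of $M$. Then $h_M$ is the sum of a function in $\Pol_t$ and a negligible function.
\end{lemma}
\begin{proof}
We use Noetherian induction on the support. If the support lies in $B$, then Lemma~\ref{lem:bad} applies. The conclusion is preserved by shifts and extensions. By a graded prime filtration, we may assume that $M=S/(S\cap\mathfrak P_W)$ with $W$ good.

\smallskip\noindent\textbf{Step 1. Line bundles on a resolution.}
Let $K$ be obtained from $M$ by inverting all nonzero homogeneous elements. Then $K_0=F(W)^G$, and $K_\sigma$ is one-dimensional over $K_0$ for $\sigma\in\Sigma_W$ and zero otherwise. Take a resolution $\rho\colon Z\to W/G\subseteq Y$. For a prime divisor $E\subset Z$, choose a homogeneous $f\in S$ of positive degree that does not vanish on $\rho(E)$. For a nonzero homogeneous $u\in K$, put
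\[
 v_E(u)=\frac1{d\deg f}\ord_E\bigl(u^{d\deg f}/f^{d\deg u}\bigr).
\]
This is independent of $f$, is additive on products, and extends $\ord_E$. It is nonnegative on $M$ and zero on the elements that do not vanish on $\rho(E)$.

For $\sigma\in\Sigma_W$, the conditions $v_E\ge0$ define a line bundle $\LL_\sigma\subset K_\sigma$ on $Z$. Put $\LL_\sigma=0$ for the other $\sigma\in\Sigma$. For sufficiently divisible $N$, adding $N\lambda$ to $\sigma$ twists $\LL_\sigma$ by the pullback of a fixed ample line bundle on $Y$. Therefore the $S$-modules
\[
 M^k=\bigoplus_{\deg\sigma\ge0}H^0(Y,R^k\rho_*\LL_\sigma)
\]
are finitely generated. The modules $M^0/M$ and $M^k$, $k>0$, have smaller support than $M$. By induction, it suffices to treat $\sum(-1)^kh_{M^k}$, which is the function
\begin{equation}\label{eq:function}
 \sigma+[x^b]\longmapsto\chi(Z,\LL_\sigma),\qquad\sigma\in\Sigma,\quad0\le b_i<d_i.
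\end{equation}

\smallskip\noindent\textbf{Step 2. A modification over the bad locus.}
Since $W$ is good, there is a nonzero $y\in K_\lambda$. The fractional part $\theta_E$ of $v_E(y)$ is independent of $y$, and it vanishes unless $\rho(E)\subseteq\pi(B)$. Put
\[
 v'_E(u)=v_E(u)-\theta_E\deg(u)/d,
\]
so that $v'_E(y)\in\ZZ$. Define $\LL'_\sigma$ by the conditions $v'_E\ge0$.

Fix $j$. Inside $K\otimes_SR$, form the sums $\bigoplus\LL_\sigma x^b$ and $\bigoplus\LL'_\sigma x^b$ over all $\sigma$ and $0\le b_i<d_i$ with $\deg\sigma+\deg x^b=j$. Regular functions on $\{f\ne0\}\subseteq X$ are spanned by the fractions $ux^b/f^k$ of degree zero with $u\in S$ homogeneous. Both $v_E$ and $v'_E$ are nonnegative on $u/f^k$ when $f$ does not vanish on $\rho(E)$, since $\deg(u/f^k)\le0$. They are also nonnegative on each $y_i$ that is nonzero in $K$, since $v'_E(y_i)=\lfloor v_E(y_i)\rfloor$.

Thus both sums are coherent $G$-sheaves on $Z\times_YX$. They agree over $X\setminus B$, and so do their higher direct images on $X$. By Lemma~\ref{lem:bad}, replacing $\LL_\sigma$ with $\LL'_\sigma$ changes \eqref{eq:function} by a negligible function.

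\smallskip\noindent\textbf{Step 3. The weighted degree.}
The modified function vanishes outside the preimage $\Lambda\subseteq\ZZ^{s+1}$ of $\Sigma_W+\sum\ZZ[x_i]$. We have $\Lambda_0\subseteq\Lambda$ and $\ZZ^{s+1}/\Lambda\simeq\Sigma/\Sigma_W$. As $\Lambda$ is free, we can write the image of $m\in\Lambda$ in $\Gamma$ as $[u_m]+\sum b_i(m)[x_i]$, where $u_m$ is a homogeneous unit of $K$ depending multiplicatively on $m$, and the $b_i\colon\Lambda\to\ZZ$ are linear. The corresponding $\sigma$ in \eqref{eq:function} is $[u_m]+\sum\lfloor b_i(m)/d_i\rfloor\lambda$. With $H=\sum_Ev'_E(y)E$, we get
\[
 \LL'_\sigma\simeq\OO_Z\Bigl(\sum_E\lfloor v'_E(u_m)\rfloor E+\sum_{i\in\Omega}\lfloor b_i(m)/d_i\rfloor H\Bigr),
\]
where only finitely many $E$ occur. If $m\in\Lambda_0$, then applying $\nu_i$ gives $d_i\mid b_i(m)$. Hence $[u_m]\in\ZZ\lambda$ and $v'_E(u_m)\in\ZZ$. By Lemma~\ref{lem:degree}, the modified function lies in $\Pol_t$.
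\end{proof}

Let $\Gamma(q)$ be the group of all $(jd/q,a)\in\Gamma$ with $j\in\ZZ$ and $qa=0$. It consists of the $\gamma$ with $q\gamma\in\ZZ\lambda$, so it contains $\Sigma$.

\begin{lemma}\label{lem:tau}
The formula $\tau(\gamma)=U(\gamma)-1$ defines a homomorphism $\tau\colon\Gamma(q)\to\FF^{1/q}/\FF^{>1/q}$. For some $\omega$, it has the form
\begin{equation}\label{eq:tau}
 \tau(jd/q,a)=j\omega+(T^{-a}-1).
\end{equation}
If $x$ is a new prime with $e(x)<q$, then $\tau([x])=0$.
\end{lemma}
\begin{proof}
For good $W$, the group $\Sigma/\Sigma_W$ is a subgroup of $\Gamma/\Gamma_W$ killed by $q$. Thus $\dim W+c(\Sigma/\Sigma_W)$ equals $n$ for $W=X$. It is at most $n-1/e(x)$ for $W=\dv x$, and at most $n-2/q$ if $\codim W\ge2$, by Lemma~\ref{lem:cone}.

Apply Lemma~\ref{lem:relative} to $M=S$ with $t=n$, and expand in the functions $\binom{m_0}{b}$. By Lemma~\ref{lem:sum}, there are $U_b\in\FF^{b/d}$ such that
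\[
 U(m_0,0)\equiv\sum_{0\le b\le d/q}\binom{m_0}{b}U_b\pmod{\FF^{>1/q}}.
\]
Setting $m_0=0$ gives $U_0\equiv1$. For $m_0=jd/q$, Lucas' congruence reduces the sum to $1+jU_{d/q}$. Multiplying by $T^{-a}$ gives \eqref{eq:tau}, which is additive by Lemma~\ref{lem:weight}.

If $x$ is new and $e(x)<q$, then Lemma~\ref{lem:relative} applies to $M=S/xS$ with some $t<n-1/q$. Hence $h_M(\gamma)=h_S(\gamma)-h_S(\gamma-[x])$ is negligible, and $U([x])\equiv U(0)=1$.
\end{proof}

\subsection{The inductive step}
\begin{proof}[Proof of Proposition~\ref{prop:coordinates}]
Let $k\ge1$ be the number of $i\in\{1,\ldots,s\}$ with $d_i=q$. Let $r$ be the number of new primes with $e(x)=q$. It is finite because $\pi$ ramifies along their divisors. We must show that these primes satisfy $q[x]=\lambda$, that $r\ge k$ if $q<d$, and that $r\ge k+1$ if $q=d$.

\smallskip\noindent\textbf{Step 1. The multidegrees.}
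Let $x$ be new with $e(x)=q$. Since $[x]\in\Sigma$, we have $q[x]=j\lambda$ and $\deg x=jd/q$ for some $j\ge1$. The map $\nu_x$ sends $\FF^{>1/q}$ into $(T-1)^2$ by Lemma~\ref{lem:weight}. Apply it to the identity $\tau(jd/q,0)=j\tau(d/q,0)$, and compare the coefficients of $T-1$ using Lemma~\ref{lem:reflection}. This gives $1\equiv j\lfloor1/j\rfloor\pmod p$, so $j=1$.

\smallskip\noindent\textbf{Step 2. The case $q<d$.}
The group $\Sigma$ is generated by $\lambda$ and the multidegrees of the new primes, and $\tau(\lambda)=q\omega=0$. So for any $q$, Lemma~\ref{lem:tau} gives
\begin{equation}\label{eq:count}
 r\ge\dim_{\Fp}\tau(\Sigma).
\end{equation}
Let $q<d$, and let $\gamma=(jd/q,a)\in\Sigma$ satisfy $\tau(\gamma)=0$. We claim that $(q/p)\gamma\in\ZZ\lambda$. Adding a multiple of $\lambda$, assume $j\ge0$. As $\deg x_0=1$ and $\nu_0(\gamma)=0$, Lemma~\ref{lem:reflection} gives $\nu_0(U(\gamma))=T^{jd/q}$. By Lemma~\ref{lem:weight}, the order of $jd/q$ in $\ZZ/d\ZZ$ is less than $q$, that is, $p\mid j$. Then \eqref{eq:tau} and Lemma~\ref{lem:weight} give $(q/p)a=0$, proving the claim. By \eqref{eq:decomposition}, the elements with $(q/p)\gamma\in\ZZ\lambda$ form a subgroup of index $p^k$ in $\Sigma$. Hence $r\ge k$.

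\smallskip\noindent\textbf{Step 3. The case $q=d$.}
Now $\Sigma=\Gamma$. By \eqref{eq:tau} and Lemma~\ref{lem:weight}, we have $\tau(A)\simeq A/A[d/p]$. Thus $r\ge k$ by \eqref{eq:count}. By Step~1, all $r$ primes have degree one. Fix one of them, $x$. Any other homogeneous element $u$ of degree one is a prime, and Lemma~\ref{lem:reflection} gives $\nu_x(U([u]))=T$. So $\tau([u])\ne0$ and $e(u)=d$.

The $r$ primes have distinct multidegrees, since the maps $\nu_x$ separate them. They therefore form a basis of $H^0(X,-K_X)$, and $r\equiv1\pmod p$ by Lemma~\ref{lem:classes}. On the other hand, the identity $\sum_{i=1}^sd/d_i=d(s-n)$ shows that $p\mid k$. Hence $r\ge k+1$.
\end{proof}

\section{Reconstruction}
In this section, we identify $X$, show that it is $G$-birationally superrigid, and deduce the results of the introduction.

\subsection{The Fano varieties}
\begin{proof}[Proof of Theorem~\ref{thm:fano}\textup{(1)}]
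Take $x_0,\ldots,x_s$ from Proposition~\ref{prop:coordinates}, and define $\Sigma$ and $S$ using all of them. The decomposition \eqref{eq:decomposition} now gives $\Sigma=\ZZ\lambda$. So $e(x)=1$ for every other prime $x$. Let $H_i\subset Y$ be the image of $\dv x_i$. The functions $y_i/y_0$ show that $H_i\sim H_0$. The Hurwitz formula reads
\[
 K_X=\pi^*(K_Y+\Delta),\qquad\Delta=\sum_{i=0}^s(1-1/d_i)H_i,
\]
and $(Y,\Delta)$ is klt by \cite[Proposition~5.20]{KM}.

If all $x_i$ vanished on a $G$-prime $W$, then $\Gamma/\Gamma_W$ would surject onto $\prod_{i=0}^s\ZZ/d_i\ZZ$. This group has complexity greater than $n$, contrary to Lemma~\ref{lem:cone}. Hence $\bigcap H_i=\varnothing$, and $H_0$ is an ample base point free Cartier divisor. In particular, $Y$ is klt.

We have $\pi^*H_0\sim-dK_X$ and $\Delta\equiv(n+1-1/d)H_0$, so $-K_Y\equiv(n+1)H_0$. We conclude as in the Kobayashi--Ochiai theorem. By vanishing, $\chi(Y,jH_0)=h^0(Y,jH_0)$ for $j\ge-n$. This polynomial vanishes at $-1,\ldots,-n$ and equals $1$ at $0$, so it is $\binom{j+n}{n}$. Thus $H_0^n=1$ and $h^0(Y,H_0)=n+1$. The morphism $Y\to\PP^n_F$ given by $|H_0|$ is finite and birational, hence an isomorphism.

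It follows that $S=\bigoplus_jH^0(Y,jH_0)$ is a polynomial ring in $n+1$ variables. The $y_i$ are linear forms $\ell_i$ with no common zero, so they generate $S$. Since $R$ is free over $S$ on the monomials $x^b$, it has the asserted presentation. Finally, $t_i=x_i/x_0^{d/d_i}$ satisfies $t_i^{d_i}=\ell_i/\ell_0$, and the characters of $t_1,\ldots,t_s$ form a basis of $A$. So $F(X)$ is the field \eqref{eq:kummer}.
\end{proof}

\subsection{Superrigidity}\label{subsec:superrigid}
\begin{proposition}\label{prop:canonical}
Let $F=\CC$, and let $E$ be an exceptional prime divisor over $X$ with discrepancy $\alpha$. For a nonzero homogeneous $u\in R$, let $v(u)$ be the multiplicity of $E$ in the pullback of $\dv u$. Then $v(u)\le\alpha\deg u$.
\end{proposition}
\begin{proof}
Put $b=d\alpha$. As $u^d\in S=\CC[z_0,\ldots,z_n]$, it suffices to show that $v(f)\le jb$ for an irreducible form $f\in S$ of degree $j$ in the $z_k$. The divisor $\dv u+(\deg u)K_X$ is principal, so $v(u)-\alpha\deg u\in\ZZ$. Applying this to a general linear form and to $x_i$ shows that $b$ is a positive integer and that
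\begin{equation}\label{eq:congruence}
 v(\ell_i)\equiv b\pmod{d_i}.
\end{equation}

Choose the $z_k$ compatible with the filtration of linear forms by $v$, with values $w_0\ge\cdots\ge w_n=0$. Let $\varepsilon\in\ZZ_{\ge0}$ be the log discrepancy of the valuation $\ord_E|_{\CC(Y)}$ with respect to $(\PP^n,\sum_k\dv z_k)$. If $\varepsilon=0$, this valuation is monomial. In that case $v(f)\le jw_0$, and $w_1>0$ because $E$ is exceptional. For real $t>0$, put
\[
 \delta(t)=\#\{k\mid w_k\ge t\}-\sum_{v(\ell_i)\ge t}(1-1/d_i).
\]
The Hurwitz formula gives
\begin{equation}\label{eq:integral}
 \alpha+1=\varepsilon+\int_0^{w_0}\delta(t)\,dt.
\end{equation}
For $t\le w_1$, we have $\delta(t)\ge2/d$. This is Lemma~\ref{lem:cone} applied to the preimage of the subspace defined by the $z_k$ with $w_k\ge t$. For $w_1<t\le w_0$, at most one $\ell_i$ occurs, so $\delta(t)\ge1/d$.

Suppose that $w_0>b$. Then $\int_b^{w_0}\delta(t)\,dt$ is positive, and it is an integer by \eqref{eq:congruence}. So \eqref{eq:integral} gives $\alpha+1\ge\varepsilon+\alpha+\min\{b,w_1\}/d+1$. This forces $\varepsilon=w_1=0$, which we have excluded. Hence $w_0\le b$. This settles the cases $j=1$ and $\varepsilon=0$.

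Let $j\ge2$ and $\varepsilon\ge1$. Since $z_0\nmid f$, we can add general multiples of $z_1$ to $z_2,\ldots,z_n$ so that $z_1^j$ occurs in $f$. This changes neither the $w_k$ nor $\varepsilon$. Under rescaling of $z_1$, the boundary $\frac1j\dv f+\sum_{k\ne1}\dv z_k$ degenerates to the toric boundary, so it is log canonical. Thus $v(f)/j\le\varepsilon+w_1$. By \eqref{eq:integral}, we have $b\ge d(\varepsilon-1)+w_0+w_1$, which is at least $\varepsilon+w_1$ if $w_0\ge1$. If $w_0=0$, then $w_1=0$ and $\varepsilon=\alpha+1\ge2$, so $b=d(\varepsilon-1)\ge\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fano}\textup{(2)}]
Let $\mathscr M\equiv-\mu K_X$ be an invariant mobile linear system with $\mu>0$, and let $D\in\mathscr M$. Proposition~\ref{prop:canonical}, applied to the invariant divisor $\sum_{g\in G}gD$, shows that $(X,\frac1\mu\mathscr M)$ is canonical. By the equivariant Noether--Fano inequality \cite[Chapter~3]{CS}, canonicity of all these pairs implies $G$-birational superrigidity.
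\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The boundary in Definition~\ref{def:fermat} is the branch divisor of \eqref{eq:kummer}, and its degree is less than $n+1$. So a Fermat variety is klt Fano, hence rationally connected \cite{Zh}. By \cite{GHS} and induction, a Fermat tower is rationally connected. Its dimension is $c(G)$ by Lemma~\ref{lem:split}. Its field of invariants is purely transcendental, since each step replaces $F$ with the function field of a projective space over $F$.

Conversely, assume (1) and argue by induction on $n$. The case $n=0$ is trivial. For $n>0$, replace $X$ with a $G\QQ$-Mori fiber space $X\to Z$, and put $N=\ker(G\to\Aut Z)$. The base $Z$ and a general fiber are rationally connected. They carry faithful actions of $G/N$ and $N$, respectively. Corollary~\ref{cor:inequality} and Lemma~\ref{lem:split} give
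\[
 n\le c(G)\le c(N)+c(G/N)\le(n-\dim Z)+\dim Z.
\]
All these inequalities are equalities, so $G=N\times Q$ for some subgroup $Q$. By induction, $Z$ is a Fermat tower for $Q$.

Put $F=\CC(Z)^Q$. By Galois descent along the action of $Q$, the generic fiber of $X\to Z$ is $X'\times_F\CC(Z)$ for a terminal Fano variety $X'$ over $F$ with a faithful $N$-action. An $N$-invariant Weil divisor on $X'$ gives, after taking the closure, a $G$-invariant divisor on $X$. The latter is $\QQ$-Cartier and numerically proportional to $K_X$ over $Z$. Thus $X'$ is an $N\QQ$-Fano variety of dimension $c(N)$. By Theorem~\ref{thm:fano}(1), it is a Fermat $N$-variety.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
At each step of a tower, the rank of the group exceeds the relative dimension. So if $\rk G=n+1$, the tower is a single Fermat $G$-variety. The klt condition implies that the forms $\ell_0,\ldots,\ell_{n+1}$ have no common zero, so they satisfy a unique linear relation. Suppose that it involves only a proper subset $J$ of the indices. Then $\bigcap_{i\in J}H_i$ is nonempty of codimension $|J|-1$, and the klt condition gives $\sum_{i\in J}1/d_i>1$. This is impossible because $\sum_{i=0}^{n+1}1/d_i=1+1/d$. After rescaling, $\sum\ell_i=0$, and the cover is \eqref{eq:hypersurface} by \cite[Remark~3.4]{Lo}.

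Let $\rk G>n+1$. For hyperplanes in general position, the Fermat $G$-variety is a terminal Fano variety by \cite[Proposition~3.5]{Lo}. It is $G\QQ$-Fano because its quotient is $\PP^n$. If two such actions are conjugate, then Theorem~\ref{thm:fano}(2) shows that their branch arrangements are projectively equivalent. These arrangements depend on $n(s-n-1)>0$ moduli.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cremona}]
In the three cases, \eqref{eq:hypersurface} is respectively a smooth double cover of $\PP^n$ branched in degree $2n$ with $n\ge4$, a smooth cyclic triple cover of $\PP^n$ branched in degree $3n/2$ with $n\ge6$, and a smooth hypersurface of degree $n+1$ in $\PP^{n+1}$ with $n\ge3$. All such varieties are birationally superrigid, hence nonrational, by \cite{Pu}, \cite{Ch}, and \cite{IM,dF}, respectively. A finite subgroup of $\Cr_n(\CC)$ acts faithfully on a rational $n$-fold, so Corollary~\ref{cor:unique} excludes an embedding.
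\end{proof}

\end{document}
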